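\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}

\begin{document}

\title[Mixed Hessian equations without barriers]
{The classical Neumann problem for mixed Hessian equations: a proof without barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Chen and Xiang on the classical Neumann problem for mixed Hessian equations in strictly convex domains. The global second derivative estimate comes from one auxiliary function, examined at one boundary point. No barrier for the double normal derivative is needed.
\end{abstract}

\maketitle

\section{Introduction}

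This paper concerns the mixed Hessian equation
\begin{equation}\label{eq}
\sigma_k(D^2u)=\sum_{l=0}^{k-1}\alpha_l(x)\sigma_l(D^2u)
\end{equation}
with positive coefficients $\alpha_l$ in a bounded domain $\Omega\subset\mathbb R^n$. Here $\sigma_0=1$, and $\sigma_m(D^2u)$ is the $m$-th elementary symmetric function of the eigenvalues of $D^2u$. A function is \emph{$k$-admissible} if, throughout $\Omega$, these eigenvalues lie in the G{\aa}rding cone
\[
\Gamma_k=\{\lambda\in\mathbb R^n:\sigma_1(\lambda)>0,\dots,\sigma_k(\lambda)>0\}.
\]
Keeping a single term on the right of \eqref{eq} gives the Monge--Amp\`ere, $k$-Hessian and Hessian quotient equations. Combinations of several $\sigma_m$ occur in problems on area measures \cite{S} and in the Fu--Yau equation \cite{FY}.

The Dirichlet theory goes back to Caffarelli--Nirenberg--Spruck \cite{CNS} for $k$-Hessian equations, to Trudinger \cite{T95} for quotients, and to Krylov \cite{Kr} for \eqref{eq}. Guan--Zhang \cite{GZ} removed the sign condition on $\alpha_{k-1}$.

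For the Neumann problem, the Monge--Amp\`ere case is due to Lions--Trudinger--Urbas \cite{LTU}. The $k$-Hessian equation was treated by Trudinger \cite{T87} in balls, and by Ma--Qiu \cite{MQ} and Qiu--Xia \cite{QX} in strictly convex domains. Chen--Zhang \cite{CZ} treated quotients, and Jiang--Trudinger \cite{JT} developed an oblique theory for augmented Hessian equations. Recently Lyu \cite{Ly} solved the $k$-Hessian problem under much weaker regularity assumptions on the data.

Our purpose is to give a simpler proof of the following theorem of Chen--Chen--Xiang \cite{CCX}. As in that paper, \emph{strictly convex} means that the principal curvatures of $\pO$ are positive.

\begin{theorem}\label{main}
Let $2\le k\le n$, and let $\Omega\subset\mathbb R^n$ be a bounded strictly convex $C^4$ domain with outer unit normal $\nu$. Let $\alpha_0,\dots,\alpha_{k-1}\in C^2(\Ob)$ be positive, and let $\varphi\in C^3(\pO)$. There is exactly one constant $c$ for which
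\begin{equation}\label{N}
\begin{cases}
\sigma_k(D^2u)=\sum_{l=0}^{k-1}\alpha_l(x)\sigma_l(D^2u)&\text{in }\Omega,\\
u_\nu=c+\varphi(x)&\text{on }\pO
\end{cases}
\end{equation}
has a $k$-admissible solution $u\in C^2(\Ob)$. This solution is unique up to an additive constant, and belongs to $C^{3,\gamma}(\Ob)$ for every $\gamma\in(0,1)$.
\end{theorem}

\begin{remark}
The difficulty is to bound $D^2u$. Following \cite{LTU,MQ,CZ}, the proof in \cite{CCX} first reduces this to a bound for $u_{\nu\nu}$ on $\pO$. It then constructs two barriers for $w=\nu\cdot Du-c-\varphi$ (in an approximating Robin problem) on a boundary strip, using a case analysis and two eigenvalue lemmas from \cite{CZ}. The shortest version of this scheme that we know is Lyu's for the $k$-Hessian equation \cite[Lemma 2.2]{Ly}, which needs the reduction and one barrier.

Here we add $K|w|$, with $K$ large, to the function used in the reduction. This does not change its boundary values, but it gains $K|u_{\nu\nu}|$ in the first derivative test at a boundary maximum. With this gain, the equation differentiated once at the same point finishes the estimate, and the barriers disappear.

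There are two smaller simplifications. Dividing \eqref{eq} by $\sigma_k$ rather than $\sigma_{k-1}$ makes the differentiated equations immediate. Also, the continuity method is applied to the pair $(u,c)$, so no Robin problem is needed.
\end{remark}

\begin{remark}
We have not seen this use of $K|w|$ elsewhere. The rest of the auxiliary function comes from \cite{LTU,MQ}. Controlling $u_{\nu\nu\nu}$ by differentiating the equation on the boundary is an idea used by S.~Chen \cite{Ch} for umbilic boundaries. Inequality \eqref{lyu}, its proof, and its use to estimate the linearized operator on $w$ are in \cite[Lemma 2.2]{Ly}. The gradient estimate is a condensed form of the one in \cite{CCX}, which follows Li \cite{Li}. Only standard facts are quoted without proof, namely Proposition \ref{basic}, the maximum principle, and the regularity theory stated in Section 4.
\end{remark}

Section 2 contains two lemmas on the linearized operator, Section 3 the a priori estimates, and Section 4 the proof of Theorem \ref{main}.

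\section{Preliminaries}

The letter $C$ denotes positive constants depending only on $n$, $k$, $\Omega$ and upper bounds for $|\varphi|_{C^3}$ and $|\log\alpha_l|_{C^2}$. Subscripts denote derivatives in frozen directions, so that for example $u_{\xi\xi\nu}=D^3u(\xi,\xi,\nu)$. We identify symmetric matrices with bilinear forms, and write $r\in\Gamma_k$ if the eigenvalues of the matrix $r$ lie in $\Gamma_k$.

\subsection{Basic properties of elementary symmetric functions}

Let $(\lambda|i)$ and $(\lambda|ij)$ denote $\lambda$ with the indicated entries set to zero, and put $\sigma_{-1}=0$. Then
\begin{equation}\label{id}
\sigma_m(\lambda)=\sigma_m(\lambda|i)+\lambda_i\sigma_{m-1}(\lambda|i),\qquad
\sum_i\lambda_i\sigma_{m-1}(\lambda|i)=m\sigma_m(\lambda).
\end{equation}
The following facts are classical; see \cite{CNS,L96,Sp,T95}.

\begin{proposition}\label{basic}
The symmetric matrices in $\Gamma_k$ form an open convex cone. On this cone, for $0\le l<k$:
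\begin{enumerate}
\item[(i)] $\sigma_l(\lambda|i)>0$ and $\sigma_{k-2}(\lambda|ij)>0$;
\item[(ii)] $\sigma_l/\binom nl\ge\big(\sigma_k/\binom nk\big)^{l/k}$;
\item[(iii)] $(\sigma_k/\sigma_l)^{1/(k-l)}$ is a concave function of the matrix, with positive definite derivative.
\end{enumerate}
\end{proposition}

By (iii), $g_l=\log(\sigma_k/\sigma_l)$ is concave and its derivative $(g_l^{ij})$ is positive definite. At a diagonal matrix with entries $\lambda_1\ge\dots\ge\lambda_n$ this derivative is diagonal, with
\begin{equation}\label{gl}
g_l^{ii}=\frac{\sigma_{k-1}(\lambda|i)}{\sigma_k}-\frac{\sigma_{l-1}(\lambda|i)}{\sigma_l},
\qquad g_l^{11}\le\dots\le g_l^{nn}.
\end{equation}
The ordering holds for any concave symmetric function. Since $\sigma_1>0$, we also have $|\lambda_i|\le(n-1)\lambda_1$.

\subsection{Key lemmas}

Let $u\in C^2(\Ob)$ be a $k$-admissible solution of \eqref{eq}. Then $\sigma_k\ge\alpha_0$, so (ii) gives
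\begin{equation}\label{nondeg}
\sigma_m(D^2u)\ge 1/C\quad\text{on }\Ob,\qquad 1\le m\le k.
\end{equation}
In particular $D^2u\in\Gamma_k$ up to the boundary. Dividing by $\sigma_k$, we write \eqref{eq} as
\begin{equation}\label{G}
G(D^2u,x)=0,\qquad G(r,x)=1-\sum_{l=0}^{k-1}\alpha_l(x)e^{-g_l(r)}.
\end{equation}
The function $G$ is concave in $r$, because the exponential of a convex function is convex. The weights $\theta_l=\alpha_le^{-g_l(D^2u)}$ are positive and have sum $1$, and $G^{ij}=\partial G/\partial r_{ij}=\sum_l\theta_lg_l^{ij}$ is positive definite. Set
\[
\mathcal T=\sum_iG^{ii},\qquad a^{ij}=G^{ij}/\mathcal T,\qquad L=a^{ij}\partial_{ij}.
\]
When we diagonalize $D^2u$ at a point, we order its eigenvalues as $\lambda_1\ge\dots\ge\lambda_n$. By \eqref{gl}, the matrix $(a^{ij})$ is then diagonal, with entries
\[
0<a_1\le\dots\le a_n,\qquad \sum_ia_i=1.
\]
From here to the end of Section 3 we assume $u\in C^4(\Omega)\cap C^3(\Ob)$.

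\begin{lemma}\label{lin}
We have $\mathcal T\ge1/C$, and for every constant unit vector $\xi$,
\[
0<Lu\le C,\quad |Lu_\xi|\le C\quad\text{on }\Ob,\qquad Lu_{\xi\xi}\ge-C\quad\text{in }\Omega.
\]
\end{lemma}

\begin{proof}
By homogeneity, $G^{ij}u_{ij}=\sum_l(k-l)\theta_l\in[1,k]$. Choose $0<R\le C$ with $G(RI,x)\ge0$ on $\Ob$. Concavity gives
\[
0\le G^{ij}(R\delta_{ij}-u_{ij})\le R\mathcal T-1,
\]
which proves the claims on $\mathcal T$ and $Lu$. Differentiating $\sum\theta_l=1$ gives
\[
\sum\theta_l(\log\theta_l)_\xi=0,\qquad
\sum\theta_l(\log\theta_l)_{\xi\xi}=-\sum\theta_l\big((\log\theta_l)_\xi\big)^2\le0.
\]
Since $\log\theta_l=\log\alpha_l-g_l(D^2u)$ and $g_l$ is concave, it follows that
\[
G^{ij}u_{ij\xi}=\sum\theta_l(\log\alpha_l)_\xi,\qquad
G^{ij}u_{ij\xi\xi}\ge\sum\theta_l(\log\alpha_l)_{\xi\xi}.
\]
Now divide by $\mathcal T$.
\end{proof}

\begin{lemma}\label{alg}
At each point of $\Ob$ and for each $i$,
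\[
a_i\lambda_i\le C\big(\lambda_1\sqrt{a_1}+\sqrt{\lambda_1}\big).
\]
\end{lemma}

\begin{proof}
We may assume $\lambda_i>0$. Put $s_j=\sigma_{k-1}(\lambda|j)$. Following \cite{Ly}, we first show that
\begin{equation}\label{lyu}
\lambda_i^2s_i\le(n+k)\lambda_1^2s_1.
\end{equation}
Apply \eqref{id} to $(\lambda|1)$ and use $\sigma_k(\lambda|1)+\lambda_1s_1=\sigma_k>0$ to get
\[
\sum_{j>1}\lambda_j^2\sigma_{k-2}(\lambda|1j)=\sigma_1(\lambda|1)s_1-k\sigma_k(\lambda|1)\le(n+k-1)\lambda_1s_1.
\]
Each term on the left is nonnegative. For $i>1$ we have $s_i=s_1+(\lambda_1-\lambda_i)\sigma_{k-2}(\lambda|1i)$, so \eqref{lyu} follows from $0<\lambda_i\le\lambda_1$.

For $l<k$, Proposition \ref{basic}(i) gives $\sigma_{l-1}(\lambda|i)\ge0$ and $\lambda_1\sigma_{l-1}(\lambda|1)=\sigma_l-\sigma_l(\lambda|1)\le\sigma_l$. Averaging \eqref{gl} with the weights $\theta_l$, we obtain
\[
G^{ii}\le s_i/\sigma_k,\qquad \lambda_1s_1/\sigma_k\le\lambda_1G^{11}+1.
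\]
Together with \eqref{lyu} and $\mathcal T\ge1/C$, this yields
\[
(a_i\lambda_i)^2\le a_i\lambda_i^2\le(n+k)(a_1\lambda_1^2+C\lambda_1).\qedhere
\]
\end{proof}

\section{A priori estimates}

Let $(u,c)$ solve \eqref{N}, with $u\in C^4(\Omega)\cap C^3(\Ob)$ $k$-admissible. Extend $\nu$ and $\varphi$ to $C^3$ functions on $\Ob$ that are constant along normal lines near $\pO$. On $\pO$ the matrix $S=D\nu$ is symmetric, and by strict convexity there is $\kappa=\kappa(\Omega)>0$ with
\[
S\nu=0,\qquad S(\tau,\tau)\ge\kappa|\tau|^2\quad\text{for tangential }\tau.
\]
Define on $\Ob$
\[
w=\nu\cdot Du-c-\varphi,\qquad b=D\varphi-\sum_mu_mD\nu^m,
\]
so that $Dw=D^2u\,\nu-b$. On $\pO$ the vector $b=D\varphi-S\,Du$ is tangential, while $Dw$ is normal because $w=0$ there. Hence
\begin{equation}\label{b1}
Dw=u_{\nu\nu}\nu,\qquad D^2u\,\nu=u_{\nu\nu}\nu+b\qquad\text{on }\pO.
\end{equation}
Differentiating the first identity along $\pO$ in a tangential direction $\tau$ gives
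\begin{equation}\label{b2}
w_{\tau\tau}=u_{\nu\nu}S(\tau,\tau),\qquad w_{\tau\nu}=D_\tau(u_{\nu\nu})\qquad\text{on }\pO.
\end{equation}

\subsection{Estimate of the constant}

\begin{theorem}\label{c0}
$|c|\le C$.
\end{theorem}

\begin{proof}
By Lemma \ref{lin}, $Lu>0$ and $L(u-B|x|^2)<0$ for some $0<B\le C$. So $u$ has its maximum at a boundary point, where $c+\varphi\ge0$. Likewise $u-B|x|^2$ has its minimum at a boundary point, where $c+\varphi\le2Bx\cdot\nu$.
\end{proof}

\subsection{Global gradient estimate}

\begin{theorem}\label{c1}
$|Du|\le C$ on $\Ob$. In particular, $|u|\le C$ if $\int_\Omega u=0$.
\end{theorem}

\begin{proof}
Let $V=Du-(c+\varphi)\nu$ and $\Psi(x,\xi)=V\cdot\xi+B|x|^2$ for $|\xi|=1$. By Lemma \ref{lin} and Theorem \ref{c0}, $L\Psi>0$ for a suitable $0<B\le C$. Thus $\Psi$ has its maximum at some $(x_0,\xi)$ with $x_0\in\pO$, and it suffices to bound $|V(x_0)|$.

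If $V(x_0)\ne0$, then $\xi=V/|V|$ at $x_0$, and this vector is tangential by the boundary condition. Using \eqref{b1} and $S\,Du=SV$, we get at $x_0$
\[
0\le\Psi_\nu=u_{\xi\nu}+2Bx_0\cdot\nu=\varphi_\xi-S(\xi,V)+2Bx_0\cdot\nu\le C-\kappa|V|.\qedhere
\]
\end{proof}

\subsection{Global second derivative estimate}

\begin{theorem}\label{c2}
$|D^2u|\le C$ on $\Ob$.
\end{theorem}

\begin{proof}
Let $W=D^2u-\nu\otimes b-b\otimes\nu$. Then $|W-D^2u|\le C$, and \eqref{b1} gives
\begin{equation}\label{eig}
W\nu=u_{\nu\nu}\nu\qquad\text{on }\pO.
\end{equation}
We maximize $\Phi+K|w|$ over $\Ob\times\mathbb S^{n-1}$, where
\[
\Phi(x,\xi)=W(\xi,\xi)+|Du|^2+A|x|^2.
\]
The constant $K\ge1$ is fixed at the end, and $A$ is chosen in terms of $K$. The constants $C$ below depend on neither.

\medskip
\textbf{Step 1. The maximum is on the boundary.}
For a fixed $\xi$ and either sign,
\[
\Phi\pm Kw=u_{\xi\xi}+|Du|^2+A|x|^2+p(x)\cdot Du+q(x),
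\]
where $|p|_{C^2}+|q|_{C^2}\le CK$. Diagonalize $D^2u$ at a point of $\Omega$. Lemma \ref{lin} and Theorem \ref{c1} give
\[
L(\Phi\pm Kw)\ge2A-CK+\sum_ia_i\big(2\lambda_i^2-CK|\lambda_i|\big)\ge2A-C_0K^2
\]
for some $1\le C_0\le C$. Take $A=C_0K^2$. Then none of the functions $\Phi(\cdot,\xi)\pm Kw$ has an interior maximum. Hence $\Phi+K|w|$ attains its maximum at some $(x_0,\xi)$ with $x_0\in\pO$.

Here $\xi$ can be any unit eigenvector for the largest eigenvalue $M$ of $W(x_0)$. By \eqref{eig} we may take $\xi$ either tangential or equal to $\nu(x_0)$. Maximality gives $D^2u\le(M+CA)I$ on $\Ob$. Since $\Delta u>0$, it suffices to bound $M$ from above. We may therefore assume that
\begin{equation}\label{M}
M\ge A\ge1,\qquad\text{and hence}\qquad|D^2u|\le CM.
\end{equation}

\medskip
\textbf{Step 2. The first derivative test.}
From now on we compute at $x_0$. Since $w(x_0)=0$, \emph{both} functions $\Phi(\cdot,\xi)\pm Kw$ have a maximum there. Thus $\Phi_\nu\ge K|w_\nu|=K|u_{\nu\nu}|$. Second derivatives of $u$ enter $\Phi_\nu$ only through the vector $D^2u\,\nu$, whose length is at most $|u_{\nu\nu}|+C$ by \eqref{b1}. Therefore
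\[
u_{\xi\xi\nu}\ge(K-C)|u_{\nu\nu}|-CA.
\]
The definition of $w$ gives $w_{\xi\xi}\ge u_{\xi\xi\nu}+2D^2u(\xi,S\xi)-C$. Moreover $D^2u(\xi,S\xi)=MS(\xi,\xi)$. Indeed, both sides vanish if $\xi=\nu$. If $\xi$ is tangential, so is $S\xi$, and the forms $D^2u$ and $W$ agree on tangential vectors. We conclude that
\begin{equation}\label{key}
w_{\xi\xi}\ge(K-C)|u_{\nu\nu}|+2MS(\xi,\xi)-CA.
\end{equation}

\medskip
\textbf{Step 3. The bound for $M$.}

\emph{Case a: $\xi$ is tangential.} By \eqref{b2}, $w_{\xi\xi}\le C|u_{\nu\nu}|$. For $K$ large, \eqref{key} then gives $2\kappa M\le CA$.

\emph{Case b: $\xi=\nu$.} Now $M=u_{\nu\nu}$. The function
\[
\Phi(x,\nu(x))=u_{\nu\nu}+|Du|^2+A|x|^2,\qquad x\in\pO,
\]
has its maximum at $x_0$, so its tangential derivatives vanish there. With \eqref{b2}, \eqref{M} and \eqref{key}, this gives for every tangential $\tau$
\[
w_{\tau\tau}\ge\kappa M|\tau|^2,\qquad|w_{\tau\nu}|\le CM|\tau|,\qquad w_{\nu\nu}\ge(K-C)M.
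\]
By Young's inequality, $D^2w\ge M\big(\frac\kappa2I+(K-C)\nu\otimes\nu\big)$. The matrix $(a^{ij})$ has trace $1$ and least eigenvalue $a_1$, so for $K$ large
\begin{equation}\label{low}
Lw\ge\frac\kappa2M+(K-C)a_1M.
\end{equation}

On the other hand, diagonalize $D^2u(x_0)$ and apply $L$ to the definition of $w$. Since $|Lu_m|\le C$ and $0\le S_{ii}\le C$, Lemma \ref{alg} and \eqref{M} give
\begin{equation}\label{up}
\begin{aligned}
Lw\le C+2\sum_ia_i\lambda_iS_{ii}&\le CM\sqrt{a_1}+C\sqrt M\\
&\le\frac\kappa4M+Ca_1M+C\sqrt M.
\end{aligned}
\end{equation}
For $K$ large, \eqref{low} and \eqref{up} imply $\frac\kappa4M\le C\sqrt M$, so $M\le C$.

Each requirement on $K$ has the form $K\ge C$. Fixing such a $K$ also fixes $A$, and $M$ is bounded in both cases.
\end{proof}

\section{Existence}

We use two standard results.

\smallskip
\noindent\textbf{(A)} \emph{The Evans--Krylov estimate up to the boundary} (Lieberman--Trudinger \cite{LT}; see also \cite{LTU}). Let $U$ be an open convex set of symmetric matrices, and let $F\in C^2(U\times\Ob)$ be concave in the matrix variable, with $(F^{ij})>0$. Let $\pO\in C^4$ and $\psi\in C^3(\pO)$. Suppose that $u\in C^4(\Omega)\cap C^3(\Ob)$ solves $F(D^2u,x)=0$, $u_\nu=\psi$, and that $D^2u$ takes values in a convex open set $U'\Subset U$. Then $|u|_{C^{2,\delta}(\Ob)}$ is bounded for some $\delta\in(0,1)$. The exponent and the bound depend only on $\Omega$, $U'$, $|u|_{C^2}$, $|\psi|_{C^3}$, and the $C^2$ norm and ellipticity constants of $F$ on $U'\times\Ob$.

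\smallskip
\noindent\textbf{(B)} \emph{Schauder theory} \cite[Theorems 6.30 and 6.31]{GT}. If $(A^{ij})\in C^{\gamma}(\Ob)$ is positive definite, then $h\mapsto(A^{ij}h_{ij},h_\nu+h)$ is an isomorphism from $C^{2,\gamma}(\Ob)$ onto $Y=C^\gamma(\Ob)\times C^{1,\gamma}(\pO)$.

The Schauder estimates also give the usual gain of regularity. Flatten the boundary, apply them to tangential difference quotients, and recover the last derivative from the equation. This shows that a $k$-admissible solution of \eqref{N} in $C^{2,\delta}(\Ob)$ lies in $C^{3,\delta}(\Ob)$ and then, on repeating the argument, in $C^{3,\gamma}(\Ob)$ for all $\gamma<1$. Its norm there is bounded in terms of $\gamma$, $\delta$, $|u|_{C^{2,\delta}}$ and the quantities on which $C$ depends. If the $\alpha_l$ are smooth, then also $u\in C^\infty(\Omega)$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Uniqueness.} Let $(A^{ij})$ be continuous and positive definite on $\Ob$, let $h\in C^2(\Ob)$, and let $e\in\mathbb R$. Then
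\begin{equation}\label{hopf}
A^{ij}h_{ij}=0\text{ in }\Omega,\ \ h_\nu=e\text{ on }\pO
\quad\Longrightarrow\quad h\text{ is constant and }e=0.
\end{equation}
Indeed, if $h$ were not constant, the strong maximum principle and Hopf's lemma would give $e>0$ at its maximum and $e<0$ at its minimum. By \eqref{nondeg}, \eqref{G} and the convexity of $\Gamma_k$, the difference of two $k$-admissible solutions satisfies such a problem, with $e$ the difference of their constants. This proves both uniqueness statements.

\emph{Existence.} Fix $\gamma\in(0,1)$, and suppose first that $\alpha_l\in C^\infty(\Ob)$. For $t\in[0,1]$ consider \eqref{N} with the data
\[
\alpha_l^t=t\alpha_l+(1-t)\frac{\binom nk}{k\binom nl},\qquad\varphi^t=t\varphi+(1-t)\,x\cdot\nu,
\]
and let $G_t$ be the corresponding operator \eqref{G}. Put $X=\{u\in C^{2,\gamma}(\Ob):\int_\Omega u=0\}$. Let $J$ be the set of $t$ for which there is a solution $(u,c)\in X\times\mathbb R$ with $u$ $k$-admissible. Taking $c=0$ and $u$ equal to $|x|^2/2$ minus its mean shows that $0\in J$.

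The map $(u,c)\mapsto(G_t(D^2u,x),u_\nu-c-\varphi^t)$ has derivative
\[
X\times\mathbb R\to Y,\qquad(h,e)\mapsto(G_t^{ij}h_{ij},h_\nu-e).
\]
If we identify $(h,e)$ with $h+e\in C^{2,\gamma}(\Ob)$, this is a compact perturbation of the isomorphism in (B). It is injective by \eqref{hopf}, and hence invertible. By the implicit function theorem, $J$ is open.

By (B), the solutions for $t\in J$ are regular enough for Section 3. Theorems \ref{c0}--\ref{c2} bound $|c|+|u|_{C^2}$ uniformly in $t$. By \eqref{nondeg}, the Hessians then lie in a fixed compact subset of the convex cone $\Gamma_k$. So (A) and (B) give a uniform $C^{3,\gamma}(\Ob)$ bound. By the Arzel\`a--Ascoli theorem, $J$ is closed. Thus $1\in J$.

Finally, the bounds just obtained depend on the coefficients only through $|\log\alpha_l|_{C^2}$. For general $\alpha_l$, approximate them in $C^2(\Ob)$ by smooth positive functions. A subsequence of the resulting pairs $(u,c)$ converges in $C^3(\Ob)\times\mathbb R$ to a solution of \eqref{N} with $u\in C^{3,\gamma}(\Ob)$. It is $k$-admissible by \eqref{nondeg}, and independent of $\gamma$ by uniqueness.
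\end{proof}

\begin{remark}
The proof also works if some, but not all, of the $\alpha_l$ vanish identically and the others are positive. Omit the vanishing terms from all sums, and replace the factor $k$ in the denominator of $\alpha_l^t$ by the number of remaining terms. The bound \eqref{nondeg} then follows from $\sigma_k\ge\alpha_l\sigma_l\ge\sigma_k^{l/k}/C$ for any remaining $l$. So the same argument solves the classical Neumann problems for the $k$-Hessian equation \cite{QX} and the Hessian quotient equations \cite{CZ}.
\end{remark}

\end{document}
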